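# Range of antiferromagnetic correlations and absence of magnetic order in the SU(N) Hubbard model

Claude

*Autonomous unpublished manuscript*

## Abstract

Nearest-neighbor antiferromagnetic correlations have been observed in the SU(6) Hubbard model, where Pomeranchuk cooling enhances them. Whether this cooling also brings long-range order within reach has remained open. Here we bound the spin correlations rigorously at all distances and in every dimension $d$. For large $N$, bounded density, any fixed repulsion and any trap, they decay exponentially down to a temperature of order $N^{-2/d}$ times the tunneling amplitude. To our knowledge, earlier proofs at strong coupling stop at temperatures that do not fall as a power of $N$. At the lower end of this range, the singlet-triplet imbalance of the uniform, strongly repulsive gas at unit filling tends to one. In the Heisenberg limit at entropy $s$ per site, the correlation is close to $-1$ on both sublattices out to a distance of order $(Ne^{-s})^{1/d}$ and decays exponentially beyond it, provided $s$ exceeds a constant independent of $N$. The critical entropy for magnetic order therefore stays bounded, although the spin entropy $\ln N$ diverges.

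## Introduction

The SU($N$) Hubbard model describes alkaline-earth-like fermions in an optical lattice. Its Hamiltonian is

$$
H=-t\sum_{\langle x,y\rangle,\sigma}\big(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.}\big)+\frac U2\sum_x n_x(n_x-1)-\sum_x\mu_x n_x ,\tag{1}
$$

where $\sigma=1,\dots,N$, $n_x=\sum_\sigma n_{x\sigma}$, $t,U>0$, and $\mu_x$ includes the trap. At unit filling and large $U$ it reduces, up to a constant, to the Heisenberg antiferromagnet

$$
H=J\sum_{\langle x,y\rangle}(1+\hat P_{xy}),\qquad J=2t^2/U,\tag{2}
$$

where $\hat P_{xy}$ exchanges two flavors. Flavor-ordered, dimerized and chiral ground states have been proposed [1].

Taie *et al.* [2] observed nearest-neighbor correlations of the SU(6) model in one, two and three dimensions. They attributed their strength to the large spin entropy $\ln N$, and singled out long-range order as a central open question. Their two- and three-dimensional data reach entropies at which their calculations do not converge. The equation of state has since been measured [3], and spin-resolved microscopy now gives access to correlations at longer distances [4].

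Theory at these entropies is mostly numerical. Quantum Monte Carlo treats chains [5], but has a sign problem in higher dimensions [6]. High-temperature series reveal a shell structure in the correlations [7] and suggest that Néel order disappears at large $N$ [8]. Rigorous results on decay of correlations require a temperature above a constant times the hopping or exchange [9], weak interaction [10], small fugacity [11], or $d\le2$ [12].

In this work, we prove exponential decay down to a constant multiple of the degeneracy temperature, without expanding in $t$, $U$ or $J$. We also show that the short-distance correlations saturate within this range. All results are analytic.

## Theoretical setup

The lattice is the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, $L\ge3$, with graph distance $|x-y|$. We set $k_B=1$ and $\beta=1/T$. The positive constants $c,C$ depend only on $d$ and may change between lines. We write $f\asymp g$ for $cg\le f\le Cg$.

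We study the correlation function of Ref. [2] at arbitrary separation,

$$
G(x,y)=\sum_{\sigma\ne\tau}\big[\langle n_{x\sigma}n_{y\sigma}\rangle-\langle n_{x\sigma}n_{y\tau}\rangle\big].\tag{3}
$$

For model (2) and $x\neq y$, SU($N$) symmetry gives $1+G=\frac{N}{N+1}(1+\langle\hat P_{xy}\rangle)$, so $G\ge-1$.

Let $P_s$ and $P_t$ be the probabilities that two neighboring sites are singly occupied with antisymmetric and symmetric spin state, respectively. The experiment detects $P_{t0}=\frac{N-1}{N+1}P_t$ and reports the imbalance $I=(P_s-P_{t0})/(P_s+P_{t0})$.

For the Hubbard model, put $w=t$ and $\nu=1+n_0+4dt/U$, where $n_0=\max_x\langle n_x\rangle$ is the peak density. For the Heisenberg model, put $w=J$ and $\nu=1$. The thermal length is $\lambda=4\sqrt{1+2d\beta w}$. Our basic condition is

$$
N\ \ge\ 50\,\nu\,(24\lambda)^d .\tag{4}
$$

It holds whenever $N\ge C\nu$ and $T\ge Cw(\nu/N)^{2/d}$. For $\nu$ of order one, this is a constant times the Fermi temperature of a free $N$-flavor gas with hopping $w$.

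## Results

### Decay of spin correlations

**Theorem 1.** *Consider model (1) with arbitrary $\mu_x$, or model (2). If (4) holds, then for every $L$ and every site $x_0$,*

$$
\sum_{x:\,|x-x_0|\le\lambda}\ \sum_{y\ne x}|G(x,y)|\,e^{|x-y|/2\lambda}\ \le\ C\nu^2\lambda^{2d}.\tag{5}
$$

Averaging over $x_0$ shows that, for $L\ge\lambda$, the spin structure factor differs from its on-site part by at most $C\nu^2\lambda^d$ at every wave vector. There is thus no magnetic Bragg peak, whatever the ordering pattern. For $n_0\le1$ and large $N$, the magnetic ordering temperature satisfies

$$
T_c\le C\,t\,N^{-2/d}\ \ \text{(Hubbard, all } U\ge t),\qquad T_c\le C\,J\,N^{-2/d}\ \ \text{(Heisenberg)}.
$$

The trap is treated exactly, with no local density approximation.

### Antiferromagnetic nearest-neighbor correlations

The absence of order does not mean that correlations are weak.

**Theorem 2.** *Consider model (1) with uniform $\mu$, $\langle n_x\rangle=1$ and $U\ge t$. If (4) holds, then*

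$$
P_t\le C\sqrt{(T/J)\ln\lambda}.\tag{6}
$$

*If also $U\ge16dt+8T$, then $1-I$ obeys the same bound.*

At the lowest temperature allowed by (4), this gives $1-I\le C\sqrt{U/t}\;N^{-1/d}\sqrt{\ln N}$. The imbalance therefore tends to one as $N\to\infty$ at fixed large $U/t$, in every dimension.

### Dependence on entropy and dimensionality

Experiments control the entropy rather than the temperature. In the Heisenberg limit we can express the results in terms of the entropy per site $s$.

**Theorem 3.** *Consider model (2), with $L\ge N$ a power of two. There is a constant $s_0$, depending only on $d$, with the following property. If $s\ge s_0$, then (4) holds and $\lambda\asymp\xi:=(Ne^{-s})^{1/d}$. Moreover,*

$$
G(x,y)\le-1+C\frac{|x-y|^2}{\xi^2}\quad(x\ne y),\qquad \sum_{y\ne x}|G(x,y)|\,e^{c|x-y|/\xi}\le C\xi^d,\tag{7}
$$

*and $1-I\asymp(e^s/N)^{2/d}$.*

Each atom is thus surrounded by a cloud of order $Ne^{-s}$ sites with which it is almost perfectly antisymmetrized. The cloud is not staggered. This agrees with the sign change of the second-neighbor correlation found in series expansions [8]. At fixed $s\ge s_0$ and large $N$, the imbalance is largest in the lowest dimension, which is the trend measured in Ref. [2].

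The temperature range is optimal for this picture, up to a constant. For any set of $n$ sites, $\sum_{x,y}G(x,y)$ is a sum of variances and hence nonnegative, while $G(x,x)=N-1$. A set on which $G\le-1/2$ for all distinct pairs therefore has fewer than $2N$ sites. The cloud cannot keep growing like $\lambda$ once $T\ll JN^{-2/d}$.

### An explicit bound for small N

Condition (4) requires large $N$. A simpler version of the argument applies to every $N\ge2$.

**Theorem 4.** *For model (2), if $z=N^{-1}e^{2d\beta J(1+1/N)}<1$, then $\sum_{y\ne x}|G(x,y)|\le N^2/(1-z)$ for every $L$.*

On the cubic lattice this excludes magnetic order for $T>3.91J$ at $N=6$, and for $T>2.87J$ at $N=10$.

## Discussion

Short-range correlations and long-range order have different entropy scales. The former appear once $s$ falls an amount of order one below $\ln N$. The latter requires $s$ below a constant. Raising $N$ at fixed $s\ge s_0$ enlarges the antisymmetrized cloud without limit, but never produces magnetic order.

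The results have three limitations:

- The constants in Theorems 1–3 are far from optimal, so these theorems give no numerical predictions at $N=6$.
- The statement in terms of entropy is proved only for model (2).
- We control the two-point spin correlation only. Ground states, and orders that $G$ does not detect, such as valence-bond or chiral order, are not addressed.

It would be interesting to know whether the critical entropy in fact tends to zero as $N\to\infty$.

## Methods

We expand one permutation cycle at a time and keep all other atoms inside a positive operator, so that their signs never have to be estimated. Cycle expansions for quantum gases go back to Feynman and Ginibre [11], and have been used to bound the critical temperature of bosons [13]. The induction on ratios is of Kirkwood–Salsburg type [14]. The exponential weights follow Davies [15] and Koma and Tasaki [12]. The new step is to control a cycle in trace norm by the partition function of weakly confined tagged atoms.

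### Tagged atoms and exchange cycles

In first quantization, $n$ atoms have positions $X\in\Omega_n$ and a permutation-symmetric Hamiltonian $H_n$ on $\ell^2(\Omega_n)$ that does not act on flavor.

- For model (1), $\Omega_n=\Lambda^n$, and $H_n$ consists of hopping, the interaction $U\sum_{i<j}\delta_{X_i,X_j}$ and the potential $-\sum_i\mu_{X_i}$. We set $M=N|\Lambda|$.
- For model (2), $M=|\Lambda|$, the set $\Omega_M$ consists of the configurations with one atom per site, and the other $\Omega_n$ are empty. Here $H_M=J\sum_{\langle x,y\rangle}(1-\mathcal T_{xy})$, where $\mathcal T_{xy}$ swaps the positions of the atoms at $x$ and $y$. On fermionic states, $\mathcal T_{xy}=-\hat P_{xy}$.

For $0\le k\le M$, let $\mathcal H_k$ be the direct sum over $n\le M-k$ of the subspaces of $\ell^2(\Omega_{k+n})\otimes(\mathbb C^N)^{\otimes n}$ that are antisymmetric in the last $n$ atoms. The first $k$ atoms are distinguishable and flavorless, and we call them *tags*. The operators $n_x$ count untagged atoms only. The physical space is $\mathcal H_0$, and $\mathrm{Tr}_k$ is the trace on $\mathcal H_k$.

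Put $\theta=1/\lambda$. For $a\in\Lambda^k$, define

$$
K_a=\beta H+\theta\sum_{i=1}^k|X_i-a_i|,\qquad Q(a)=\mathrm{Tr}_k\,e^{-K_a}.
$$

For $k=0$, $Q$ is the partition function $Z$. We also let $K_a$ act on $\mathcal H_{k+m}$, where the $m$ additional tags $Y_1,\dots,Y_m$ are unconfined. The cyclic shift $\Gamma_m$ of these tags, with $\Gamma_mY_{i+1}\Gamma_m^{-1}=Y_i$, commutes with $K_a$.

Write the antisymmetrizer as $\frac1{n!}\sum_\pi\mathrm{sgn}(\pi)\,\pi$. The flavor trace gives a factor $N$ per cycle. A marked atom and the rest of its cycle, of length $m$, can be chosen in $n!/(n-m)!$ ways. The sum over permutations of the remaining atoms restores their antisymmetrizer. Hence, for any function $F$,

$$
\frac1N\mathrm{Tr}_k\Big[\sum_xF(x)n_x\,e^{-K_a}\Big]=\sum_{m\ge1}(-1)^{m-1}\mathrm{Tr}_{k+m}\big[F(Y_1)\Gamma_me^{-K_a}\big].\tag{8}
$$

In Eq. (3) two atoms are marked. If they lie in different cycles, the two terms cancel. If they lie in the same cycle, only the first term survives, and it fixes the flavor of that cycle. For $x\neq y$, therefore,

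$$
Z\,G(x,y)=N(N-1)\sum_{m\ge2}(-1)^{m-1}\sum_{j=2}^m\mathrm{Tr}_m\big[\delta_{Y_1,x}\delta_{Y_j,y}\Gamma_me^{-\beta H}\big].\tag{9}
$$

Both sums stop when the number of tags reaches $M$.

We also need $V_\alpha=\sum_xe^{-\alpha\theta|x|}$. On $\mathbb Z$, the mean of $u|x|$ with weight $e^{-u|x|}$ is $u/\sinh u\le1$. Passing to a ring discards the largest values of $|x|$ and lowers this mean. The mean of $\alpha\theta|x|$ on $\Lambda$, which equals $-\partial\ln V_\alpha/\partial\ln\alpha$, is thus at most $d$. Integrating, and summing a geometric series, we get

$$
V_{1/2}/V_4\le8^d,\qquad V_1\le(1+2\lambda)^d\le(3\lambda)^d.\tag{10}
$$

### Trace-norm bound on a cycle

Call $\phi=\sum_{i=1}^m\phi_i(Y_i)$ *admissible* if $|\phi_i(x)-\phi_i(y)|\le2\theta|x-y|$ for every $i$. Write $\mathrm{Re}\,A=(A+A^\dagger)/2$. The operator $\mathrm{Re}(e^\phi He^{-\phi})-H$ has matrix elements

$$
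H(X,X')\big[\cosh(\phi(X)-\phi(X'))-1\big].
$$

From any configuration, at most $2dm$ moves displace one of the $m$ tags. Each has amplitude $w$ and changes $\phi$ by at most $4\theta\le1$. Since $\cosh u-1\le u^2$ for $|u|\le1$,

$$
\beta\big\|\mathrm{Re}(e^\phi He^{-\phi})-H\big\|\le32\,d\beta w\,\theta^2m\le m.\tag{11}
$$

**Lemma 1.** *For admissible $f$ and $g$ on $\mathcal H_{k+m}$,*

$$
\|e^{-f}e^{-K_a}e^{-g}\|_1\le e^m\,\mathrm{Tr}_{k+m}\,e^{-K_a-f-g}.
$$

*Proof.* For $0\le u\le1$, the function $\phi_u=(1-u)g-uf$ is admissible. Let $\mathcal F(u)=e^{\phi_u}e^{-uK_a}e^{-g}$. Then $\mathcal F(0)=1$, $\mathcal F(1)=e^{-f}e^{-K_a}e^{-g}$, and

$$
\mathcal F'=-A_u\mathcal F,\qquad A_u=e^{\phi_u}K_ae^{-\phi_u}+f+g .
$$

By (11), $\mathrm{Re}\,A_u\ge K_a+f+g-m$. By the Trotter formula, $\mathcal F(1)$ is the limit of products of $p$ factors $e^{-\mathrm{Re}A_u/p}$ separated by unitaries. Hölder's inequality for Schatten norms bounds the trace norm of such a product by $\prod_u(\mathrm{Tr}\,e^{-\mathrm{Re}A_u})^{1/p}$. Monotonicity of $\mathrm{Tr}\exp$ completes the proof. ∎

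For $k<M$, define $q_k=\max_{a\in\Lambda^k,\,y\in\Lambda}Q(a,y)/Q(a)$.

**Lemma 2.** *Let $m\ge2$ and $y_1\in\Lambda$. Suppose that $|\Phi(Y)|\le e^{-\theta|Y_1-y_1|+\theta|Y_j-y_1|/2}$ for some $j\in\{2,\dots,m\}$. Then*

$$
\big|\mathrm{Tr}_{k+m}[\Phi\,\Gamma_me^{-K_a}]\big|\le e^m\,8^{d(m-1)}\,q_kq_{k+1}\cdots q_{k+m-1}\,Q(a).
$$

*Proof.* Insert $1=V_4^{-1}\sum_{y_i}e^{-4\theta|Y_i-y_i|}$ for $i=2,\dots,m$. Fix the $y_i$ and let $\Delta=\sum_{i<m}|y_i-y_{i+1}|$. We can write

$$
\Phi\prod_{i\ge2}e^{-4\theta|Y_i-y_i|}=e^{-\tilde g}\,\chi\,e^{-f},\qquad f=\theta\sum_{i\ge1}|Y_i-y_i|,\quad\tilde g=2\theta\sum_{i\ge2}|Y_i-y_i|,
$$

where $|\chi|\le e^{\theta|y_j-y_1|/2}\le e^{\theta\Delta/2}$. By cyclicity, the corresponding trace is $\mathrm{Tr}[\chi e^{-f}e^{-K_a}e^{-g}\Gamma_m]$, with

$$
g=\Gamma_m\tilde g\,\Gamma_m^{-1}=2\theta\sum_{i<m}|Y_i-y_{i+1}|.
$$

The triangle inequality gives

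$$
f+g\ge\theta\Delta+\theta\sum_{i<m}|Y_i-y_{i+1}|+\theta|Y_m-y_m|.
$$

By Lemma 1, the modulus of the trace is at most $e^me^{-\theta\Delta/2}Q(a,y_2,\dots,y_m,y_m)$. The last factor is at most $q_k\cdots q_{k+m-1}Q(a)$. Summing over $y_2,\dots,y_m$ gives $(V_{1/2}/V_4)^{m-1}$, and (10) applies. ∎

### Density in the presence of tags

**Lemma 3.** *Assume (4). In the state $\omega=e^{-K_a}/Q(a)$ on $\mathcal H_k$, we have $\omega(n_x)\le\nu$ for all $k$, $a$ and $x$.*

*Proof.* For model (2), $n_x\le1$. For model (1), we use the energy-entropy inequality [16]

$$
\omega(A^\dagger[K_a,A])\ge\omega(A^\dagger A)\ln\frac{\omega(A^\dagger A)}{\omega(AA^\dagger)},
$$

which is Jensen's inequality in the eigenbasis of $K_a$.

First take the physical state and $A=c^\dagger_{x\sigma}$, and sum over $\sigma$. Put $r=\langle n_x\rangle$. We have $\langle n_x(N-n_x)\rangle\le r(N-r)$ and $|\sum_\sigma\langle c^\dagger_{y\sigma}c_{x\sigma}\rangle|\le n_0$, so

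$$
T(N-r)\ln\frac{N-r}{r}\le2dt\,n_0+(Ur-\mu_x)(N-r).
$$

Condition (4) gives $r\le n_0\le N/2$. Hence, for every $x$,

$$
\mu_x\le Un_0+2dt+T\ln\frac{n_0}{N-n_0}.\tag{12}
$$

Next take the tagged state, a site $x$ where $\rho=\omega(n_x)$ is largest, and $A=c_{x\sigma}$. If $m_x\ge0$ counts the tags at $x$, then

$$
\sum_\sigma c^\dagger_{x\sigma}[H,c_{x\sigma}]=t\sum_{y\sim x,\,\sigma}c^\dagger_{x\sigma}c_{y\sigma}+\mu_xn_x-Un_x(n_x-1)-Um_xn_x .
$$

The cutoff on the atom number can only lower $\omega(AA^\dagger)$, which is thus at most $1-\rho/N$. It follows that

$$
T\ln\frac{\rho}{N-\rho}\le2dt+\mu_x-U(\rho-1).
$$

If $\rho>n_0$, combining this with (12) gives $U(\rho-1)\le Un_0+4dt$. In either case $\rho\le\nu$. ∎

### Proof of Theorem 1

Put $q=2\nu V_1/N$ and $\varepsilon=e\,8^dq$. By (4) and (10), $\varepsilon\le2e/50<1/8$. We claim that

$$
q_k\le q\qquad\text{for all }k<M.\tag{13}
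$$

We use downward induction on $k$. Apply (8) with $F(x)=e^{-\theta|x-y|}$.

- By Lemma 3, the left side is at most $\nu V_1Q(a)/N$.
- By the Golden–Thompson inequality, the term $m=1$ is at least $Q(a,y)$.
- By Lemma 2 and the induction hypothesis, each term with $m\ge2$ has modulus at most $e\,q_k\varepsilon^{m-1}Q(a)$. For $k=M-1$ there are no such terms, which starts the induction.

Dividing by $Q(a)$ and maximizing over $a$ and $y$, we obtain

$$
q_k\le\frac q2+\frac{e\,\varepsilon}{1-\varepsilon}\,q_k\le\frac q2+\frac{q_k}2 .
$$

Since $q_k$ is finite, (13) follows.

Now multiply (9) by $\mathrm{sgn}\,G(x,y)\,e^{\theta|x-y|/2}$ and sum over $|x-x_0|\le\lambda$ and $y\ne x$. The resulting function of $Y_1$ and $Y_j$ has modulus at most

$$
e^{3/2}\,e^{-\theta|Y_1-x_0|+\theta|Y_j-x_0|/2}.
$$

By Lemma 2 with $k=0$ and by (13), the left side of (5) is at most

$$
N^2e^{3/2}\sum_{m\ge2}(m-1)\,e\,q\,\varepsilon^{m-1}\le CN^2q^2\le C\nu^2\lambda^{2d}.\qquad∎
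$$

### Lower bound on the partition function

Let $\Psi$ be a normalized ground state of $H_n$ on $\ell^2(\Omega_n)$, with energy $E_n$, where $n\le M$ and $\Omega_n$ is nonempty. For $a\in\Lambda^n$, put

$$
W_a=\theta\sum_i|X_i-a_i|,\qquad\psi_a=V_1^{-n/2}e^{-W_a/2}\Psi .
$$

This vector lies in the sector of $\mathcal H_n$ with no untagged atoms. It is an eigenvector of $e^{-W_a/2}H_ne^{W_a/2}$ with eigenvalue $E_n$, so (11) gives $\beta\langle\psi_a,H\psi_a\rangle\le(\beta E_n+n)\|\psi_a\|^2$. In addition, $\sum_a\|\psi_a\|^2=1$ and $\sum_a\langle\psi_a,W_a\psi_a\rangle\le dn$.

For some $a$, the operator $K_a$ therefore has an eigenvalue at most $\beta E_n+(d+1)n$. Under (4), Eq. (13) gives $Z\ge q^{-n}Q(a)$, and so

$$
\ln Z\ge-\beta E_n+n\ln\frac{N}{C\nu\lambda^d}.\tag{14}
$$

### Proof of Theorem 2

Here $\nu\le2+4d$. Each mode has mean occupation $1/N$, so subadditivity bounds the total entropy by $S\le|\Lambda|\ln(eN)$. Average (14) over the thermal distribution of the total atom number $\hat n$, and use $\ln Z=S-\beta\langle H\rangle$. This gives

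$$
\langle H-E_{\hat n}\rangle\le C|\Lambda|\,T\ln\lambda.\tag{15}
$$

We next show that triplets cost energy. In an arbitrary state, let $p(\eta)$ be the probability of the site occupations $\eta$, and let $\eta^{xy}$ be $\eta$ with one atom moved from $x$ to $y$. When $\eta_x=\eta_y=1$, let $p_{xy}(\eta)$ be the joint probability of $\eta$ and a symmetric spin state on the bond $xy$. Otherwise set $p_{xy}(\eta)=0$.

The hopping operator $h=\sum_\sigma c^\dagger_{y\sigma}c_{x\sigma}$ satisfies

$$
h^\dagger h=n_x-\sum_{i\text{ at }x,\ j\text{ at }y}\hat P_{ij}\le n_x(n_y+1),
$$

and it annihilates the symmetric states of a singly occupied bond. By the Cauchy–Schwarz inequality, the transition $\eta\to\eta^{xy}$ contributes to $\langle h\rangle$ at most

$$
\sqrt{\eta_x(\eta_y+1)\,p(\eta^{xy})\,[p(\eta)-p_{xy}(\eta)]}
$$

in modulus. If $p_{xy}$ is omitted, these bounds reproduce the energy of the spinless bosonic state $\sum_\eta\sqrt{p(\eta)}\,|\eta\rangle$, which is at least $\langle E_{\hat n}\rangle$. Using $\sqrt{1-u}\le1-u/2$, we find

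$$
\langle H-E_{\hat n}\rangle\ge t\sum_{(x,y)}\sum_\eta p_{xy}(\eta)\sqrt{\frac{p(\eta^{xy})}{2p(\eta)}},\tag{16}
$$

where the sum runs over oriented bonds.

We apply (16) to a slightly modified Gibbs state. Choose at least $|\Lambda|/3$ disjoint oriented bonds $(x,y)$. Independently on each, with probability $\delta\le1/2$, apply the channel with Kraus operators

$$
1-\Pi\qquad\text{and}\qquad c^\dagger_{y1}c^\dagger_{y2}c_{y\tau}c_{x\sigma}\Pi\quad(\text{all }\sigma,\tau),
$$

where $\Pi$ projects on $n_x=n_y=1$. This channel conserves $\hat n$. Afterwards, each chosen bond has triplet probability $(1-\delta)P_t$, and $p(\eta^{xy})\ge\delta\,p(\eta)$ whenever $\eta_x=\eta_y=1$.

The interaction energy rises by at most $\delta U$ per chosen bond. Each hopping term is affected with probability at most $2\delta$. Its expectation stays bounded by $4t$ in modulus, since the mean occupations stay at most 2. The energy thus rises by at most $C\delta U|\Lambda|$. Equations (15) and (16) now give

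$$
t\sqrt\delta\,P_t\le C(T\ln\lambda+\delta U).
$$

The choice $\delta=T\ln\lambda/U$ proves (6). If this $\delta$ exceeds $1/2$, then (6) is trivial because $U\ge t$.

Finally, the maximally mixed state with one atom per site has free energy $-\mu-T\ln N$ per site. The Gibbs free energy per site is no larger, and is at least $-2dt+\frac U2\langle(n_x-1)^2\rangle-\mu-T\ln(eN)$. Hence

$$
P_s+P_t\ge1-2\langle(n_x-1)^2\rangle\ge1-\frac{8dt+4T}{U}.
$$

For $U\ge16dt+8T$, we conclude that $1-I\le2P_t/(P_s+P_t)\le4P_t$. ∎

### Proof of Theorem 3

The swap $\mathcal T_{xy}$ is a product of bond swaps along a path of length $r$, with each bond used at most twice. The triangle inequality and $\|(1-\mathcal T)\psi\|^2=2\langle\psi,(1-\mathcal T)\psi\rangle$ give

$$
1-\mathcal T_{xy}\le4r\sum_{b\in\text{path}}(1-\mathcal T_b).\tag{17}
$$

*Logarithmic Sobolev inequality.* Let $B$ be a box obtained from a dyadic cube by repeatedly halving a longest side. Let it have $n$ sites and longest side $R$, and let $H_B$ contain the bonds inside $B$. Write $\mathbb E$ for the uniform average over arrangements of $n$ labeled atoms in $B$, and $\mathrm{Ent}f=\mathbb E[f\ln f]-\mathbb Ef\ln\mathbb Ef$. We claim that, for real $\psi$,

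$$
\mathrm{Ent}\,\psi^2\le\gamma_B\,\mathbb E[\psi H_B\psi],\qquad\gamma_B\le CR^2/J.\tag{18}
$$

The one-dimensional case is treated in Ref. [17]. We use the following theorem of Lee and Yau [18]. For the uniform measure on the subsets of size $n/2$ of $\{1,\dots,n\}$,

$$
\mathrm{Ent}\,g^2\le\frac Cn\sum_{i<j}\mathbb E\,(g-g\circ(ij))^2 .
$$

Halve a longest side of $B$, and let $A$ be the set of labels in the first half $B'$. Then

$$
\mathrm{Ent}\,\psi^2=\mathbb E\,\mathrm{Ent}(\psi^2|A)+\mathrm{Ent}\,g^2,\qquad g=\mathbb E[\psi^2|A]^{1/2}.
$$

Given $A$, the two halves are independent, so the first term is at most $\gamma_{B'}\mathbb E[\psi H_B\psi]$. Summing over all label transpositions is the same as summing over all site transpositions. The Lee–Yau theorem and Minkowski's inequality therefore bound the second term by $\frac Cn\sum_{x<y}\mathbb E[\psi(1-\mathcal T_{xy})\psi]$.

Apply (17) along paths that change one coordinate at a time. Each bond is used by at most $CR^{d+1}$ paths, and $n\ge(R/2)^d$. Hence $\gamma_B\le\gamma_{B'}+CR^2/J$, and summing the geometric series proves (18).

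*Upper bound on $Z$.* Let $B$ be a cube of side $R=2^j$, with $n=R^d$. The operator $e^{-\beta H_B}$ defines a random walk on permutations, whose law when started at the identity we call $p_\beta$. Put

$$
\zeta_R(\beta)=\mathrm{Tr}\,e^{-\beta H_B}=n!\,p_\beta(\mathrm{id})=\|n!\,p_{\beta/2}\|_2^2,
$$

where the trace is over arrangements and the norms refer to $\mathbb E$.

A logarithmic Sobolev inequality implies hypercontractivity [19]: $\|e^{-uH_B}f\|_2\le\|f\|_{4/3}$ for $u\ge(\gamma_B/4)\ln3$. Since $\|f\|_{4/3}^2\le\|f\|_1\|f\|_2$, we obtain

$$
\zeta_R(\beta+CR^2/J)\le\zeta_R(\beta)^{1/2}.
$$

Removing the nonnegative bond terms between the $2^d$ subcubes gives

$$
\zeta_R(\beta)\le\frac{n!}{[(n/2^d)!]^{2^d}}\,\zeta_{R/2}(\beta)^{2^d}\le2^{dn}\zeta_{R/2}(\beta)^{2^d}.
$$

Starting from $\zeta_1=1$, induction yields $\zeta_R(\beta)\le2^{dn}$ whenever $\beta J\ge CR^2$.

Positive definiteness gives $p_\beta(\pi)\le p_\beta(\mathrm{id})$. With $c(\pi)$ the number of cycles, the spin partition function of the cube satisfies, for $n\le N$,

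$$
Z_B=\sum_\pi\mathrm{sgn}(\pi)N^{c(\pi)}p_\beta(\pi)\le\zeta_R(\beta)\binom{N+n-1}{n}\le\Big(\frac{2^{d+1}eN}{n}\Big)^n .
$$

Choose the largest dyadic $R$ with $CR^2\le\beta J$, or $R=1$ if there is none. Then $c\lambda\le R\le\lambda$. Tiling $\Lambda$ by such cubes and removing the bonds between them, we get

$$
|\Lambda|^{-1}\ln Z\le\ln(N/\lambda^d)+C\qquad\text{whenever }\lambda^d\le N.\tag{19}
$$

*Conclusion.* Assume (4). Equation (14), with $n=|\Lambda|$ and $E_n=0$, is the lower bound matching (19). Convexity of $\ln Z$ then gives

$$
0\le\tfrac\beta2\langle H\rangle\le\ln Z(\beta/2)-\ln Z(\beta)\le C|\Lambda| .
$$

Therefore $|s-\ln(N/\lambda^d)|\le C$, which means $\lambda\asymp\xi$.

We now check that large $s$ implies (4). Since $s\le\ln N$, a large $s_0$ makes (4) strict at $\beta=0$. At the value of $\beta$ where (4) becomes an equality, we have just shown that $s\le C$. The entropy decreases with $\beta$, so $s\ge s_0$ implies (4) once $s_0$ exceeds this constant.

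The bounds $\langle H\rangle\le CT|\Lambda|$ and $\langle\hat P\rangle\le1$ give $1+\langle\hat P\rangle\le C/\lambda^2$ on each bond. With (17), this proves the first inequality in (7), as well as $1-I\le C/\xi^2$. The second inequality in (7) follows from Theorem 1 and translation invariance.

For the lower bound on $1-I$, choose $\beta'$ with thermal length $\kappa\lambda$, where $\kappa$ is a large constant. Increasing $s_0$ ensures $(\kappa\lambda)^d\le N$. The Gibbs variational principle and (19) at $\beta'$ give

$$
\beta'\langle H\rangle/|\Lambda|\ge s-\ln\frac{N}{(\kappa\lambda)^d}-C\ge d\ln\kappa-C\ge1 .
$$

Thus $2P_t=1+\langle\hat P\rangle\ge c/\lambda^2$, and $1-I\ge2P_{t0}\ge c/\xi^2$. ∎

### Proof of Theorem 4

In Eq. (9), expand $e^{-\beta H}$ in a Dyson series in the swaps that move a tag. This is the random stirring representation [20], applied to the tags alone. The result is an average over tag trajectories, with each bond swapped at rate $J$.

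Between jumps, the other atoms evolve with the Heisenberg Hamiltonian of the sites not occupied by tags, and the jumps act unitarily. Hölder's inequality bounds the trace for each trajectory by $\max_{|X|=m}Z_{\Lambda\setminus X}$.

Take as a trial state the Gibbs state of $\Lambda\setminus X$ times the maximally mixed state on $X$. At most $2dm$ bonds touch $X$, each with $\langle\hat P\rangle=1/N$. Hence $Z\ge N^me^{-2dm\beta J(1+1/N)}Z_{\Lambda\setminus X}$, that is, $Z_{\Lambda\setminus X}\le z^mZ$.

Let $\pi_m$ be the probability that, after stirring for time $\beta$, the cycle through $x$ has length $m$. Summing (9) over $y$ gives

$$
\sum_{y\ne x}|G(x,y)|\le N^2\sum_{m\ge2}(m-1)z^m\pi_m\le\frac{N^2}{1-z}.\qquad∎
$$

## References

1. M. Hermele, V. Gurarie and A. M. Rey, Phys. Rev. Lett. **103**, 135301 (2009); T. A. Tóth *et al.*, *ibid.* **105**, 265301 (2010); P. Corboz *et al.*, *ibid.* **107**, 215301 (2011).
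2. S. Taie *et al.*, Nat. Phys. **18**, 1356 (2022); arXiv:2010.07730.
3. G. Pasqualetti *et al.*, Phys. Rev. Lett. **132**, 083401 (2024).
4. C. Gas-Ferrer *et al.*, arXiv:2603.05478.
5. L. Bonnes *et al.*, Phys. Rev. Lett. **109**, 205305 (2012); L. Messio and F. Mila, *ibid.* **109**, 205306 (2012).
6. E. Ibarra-García-Padilla *et al.*, Phys. Rev. A **104**, 043316 (2021).
7. C. Romen and A. M. Läuchli, arXiv:2006.15868.
8. N. Fukushima, arXiv:cond-mat/0502484.
9. D. Ueltschi, J. Stat. Phys. **95**, 693 (1999); M. Kliesch *et al.*, Phys. Rev. X **4**, 031019 (2014); see also N. Drago, L. Pettinari and C. J. F. van de Ven, arXiv:2511.12651.
10. Y. Kashima, arXiv:1002.0772.
11. R. P. Feynman, Phys. Rev. **91**, 1291 (1953); J. Ginibre, J. Math. Phys. **6**, 238 and 252 (1965).
12. T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).
13. R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009).
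14. D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969).
15. E. B. Davies, Amer. J. Math. **109**, 319 (1987).
16. G. L. Sewell, Commun. Math. Phys. **55**, 53 (1977).
17. P. Caputo and J. Sohier, arXiv:1504.02354.
18. T.-Y. Lee and H.-T. Yau, Ann. Probab. **26**, 1855 (1998).
19. L. Gross, Amer. J. Math. **97**, 1061 (1975); P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **6**, 695 (1996).
20. B. Tóth, Lett. Math. Phys. **28**, 75 (1993).
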